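\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definitionintro}{Definition}
\newtheorem*{hypothesis}{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coprod}{Coprod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sA}{\mathsf{A}}
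\newcommand{\sB}{\mathsf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\qc}{\mathrm{qc}}

\title{Extending semiorthogonal decompositions by bounding their projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semiorthogonal decomposition, metric, cohomological amplitude, coherent algebra}
\subjclass[2020]{14A30 (primary), 18G80, 14A22}

\begin{document}

\begin{abstract}
We give a short proof of Manali Rahul's theorems on transferring semiorthogonal decompositions between the derived categories of a scheme, a coherent algebra or a stack. The abstract theorems follow from two adjunction formulas. In the geometric theorem we replace co-approximability by an elementary fact: for a coherent algebra over a finite-dimensional noetherian scheme, every triangulated endofunctor of the bounded derived category has finite cohomological amplitude. This also removes the J-2 hypothesis.
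\end{abstract}

\maketitle

\section{Introduction}

A singular scheme has several natural derived categories, which differ in the finiteness conditions imposed on complexes. A semiorthogonal decomposition is usually found in just one of them, and one wants to carry it over to the others. Bondarko \cite{Bon} and Kuznetsov--Shinder \cite{KS} did this for proper schemes. Manali Rahul \cite{MR} did it without properness, using metrics on triangulated categories. Our purpose is to give a simpler proof of the three theorems stated in the introduction of \cite{MR}. We start with the geometric one.

\begin{theoremintro}\label{A}
Let $\cA$ be a coherent algebra over a separated noetherian scheme $X$ of finite dimension, for instance $\cA=\cO_X$. Let $\cX$ be a concentrated noetherian algebraic stack which either has quasi-finite and separated diagonal, or is Deligne--Mumford of characteristic zero. In each row of the following table, a semiorthogonal decomposition $\sS_1=\langle\sA,\sB\rangle$ induces a semiorthogonal decomposition
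\[
\sS_2=\langle\Coprod(\sA)\cap\sS_2,\ \Coprod(\sB)\cap\sS_2\rangle .
\]
\begin{center}\upshape
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Row & Extra condition & $\sS_1$ & $\sS_2$\\
\hline\hline
1 & -- & $\bD^{\perf}(\cA)$ & $\bD^-_{\coh}(\cA)$\\ \hline
2 & $\sB$ admissible & $\bD^{\perf}(\cA)$ & $\bD^b_{\coh}(\cA)$\\ \hline
3 & -- & $\bD^b_{\coh}(\cA)$ & $\bD^+_{\coh}(\cA)$\\ \hline
4 & $\sB$ admissible & $\bD^b_{\coh}(\cA)$ & $\bD^b_{\coh}(\Inj\cA)$\\ \hline
5 & -- & $\bD^{\perf}(\cX)$ & $\bD^-_{\coh}(\cX)$\\ \hline
6 & $\sB$ admissible & $\bD^{\perf}(\cX)$ & $\bD^b_{\coh}(\cX)$\\ \hline
\end{tabular}
\end{center}
\end{theoremintro}

Here $\Coprod$ stands for the generated localising subcategory of the unbounded quasicoherent derived category, and $\bD^b_{\coh}(\Inj\cA)$ consists of the objects of $\bD^b_{\coh}(\cA)$ of finite injective dimension. In \cite{MR}, rows 3 and 4 carry the further assumption that $X$ is J-2. We do not need it.

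The other two theorems are abstract, and concern the following categories.

\begin{definitionintro}
Let $\sT$ be a triangulated category with coproducts and a compact generator $G$. Put
\[
\cR^{\mathrm I}_n={}^\perp\big(\{\Sigma^{i}G: i\ge n\}^\perp\big),\qquad
\cR^{\mathrm{II}}_n={}^\perp\big(\{\Sigma^{-i}G: i\ge n\}^\perp\big).
\]
These are the shifts of the left halves of the t-structure and of the co-t-structure generated by $G$. With $\star$ denoting extensions, set
\begin{align*}
\sT^-_c&=\textstyle\bigcap_n\sT^c\star\cR^{\mathrm I}_n, &
{}^{\mathrm I}\sT^b_c&=\{F\in\sT^-_c:\Hom(\Sigma^iG,F)=0\text{ for }i\gg0\},\\
\sT^+_c&=\textstyle\bigcap_n\sT^c\star\cR^{\mathrm{II}}_n, &
{}^{\mathrm{II}}\sT^b_c&=\{F\in\sT^+_c:\Hom(\Sigma^iG,F)=0\text{ for }i\ll0\}.
\end{align*}
\end{definitionintro}

\begin{hypothesis}
Hypothesis (I) is the vanishing of $\Hom(G,\Sigma^iG)$ for $i\gg0$. Hypothesis (II) is its vanishing for $i\ll0$.
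\end{hypothesis}

\begin{theoremintro}\label{B}
Assume \textup{(I)} and let $\sT^c=\langle\sA,\sB\rangle$. The intersections of $\Coprod(\sA)$ and $\Coprod(\sB)$ with $\sT^-_c$ form a semiorthogonal decomposition of $\sT^-_c$. If $\sB$ is admissible, the same holds for ${}^{\mathrm I}\sT^b_c$.
\end{theoremintro}

\begin{theoremintro}\label{C}
Assume \textup{(II)} and let $\sT^c=\langle\sA,\sB\rangle$. The intersections of $\Coprod(\sA)$ and $\Coprod(\sB)$ with $\sT^+_c$ form a semiorthogonal decomposition of $\sT^+_c$. If $\sB$ is admissible, the same holds for ${}^{\mathrm{II}}\sT^b_c$.
\end{theoremintro}

In every case the task is to show that the projection onto $\Coprod(\sB)$ preserves a given subcategory. For Theorems \ref{B} and \ref{C} it is enough to move the projection to the other side of a $\Hom$. No approximating sequences, induced metrics or recollements are needed. The same argument gives rows 1, 2, 5 and 6 of Theorem \ref{A}, once $\sT^-_c$ is identified with $\bD^-_{\coh}$. That identification is independent of any decomposition, and we quote it from the literature, as \cite{MR} does.

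The long part of the original proof is the one for rows 3 and 4, which occupies most of \cite[\S4 and Appendix A]{MR}. It constructs a single object of $\bD^b(\coh\cA)$ from which all quasicoherent modules are built within a bounded range of shifts. This uses regular loci, the generic Azumaya structure of a coherent algebra \cite{ELS}, and the global dimension of Azumaya algebras. It then proves that $\bK(\Inj\cA)$ is weakly co-approximable, compares two co-t-structures, and computes $\sT^+_c$. We use the following statement instead.

\begin{theoremintro}\label{D}
Let $\cA$ be a coherent algebra over a noetherian scheme of finite dimension, and let $\Phi$ be a triangulated endofunctor of $\bD^b(\coh\cA)$. There is an integer $N$ such that $H^i(\Phi M)=0$ for all $M\in\coh\cA$ and all $|i|>N$.
\end{theoremintro}

The idea is that the lowest nonzero term of a $\delta$-functor preserves injections, while the residue field of a local ring embeds in its quotient by a maximal regular sequence. The length of that sequence is at most the dimension, however singular the ring is. So we need neither a regular locus nor a generator.

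We close with the relation to earlier work. Extending a decomposition by bounding the amplitude of its projections is Kuznetsov's method \cite[\S4]{Kuz11}. He proved such bounds for perfect complexes on quasiprojective varieties \cite[Proposition 2.5]{Kuz08}, \cite[Lemma 2.9]{Kuz11}. Lemma \ref{extend} is known, see \cite[Proposition 4.2]{Kuz11} and \cite[Theorem 3.1.1]{Bon}, and our treatment of bounded objects is a shortened form of the adjunction argument in \cite{Bon,MR}. Compressed metrics and Example \ref{metrics} come from \cite{MR}, which builds on \cite{SZ}. The noetherian induction in the proof of Theorem \ref{D} follows the pattern of \cite{ELS,MR}. The difference lies in its second step, which adapts to $\delta$-functors the classical depth argument for bounding finite projective dimensions \cite{AB}. Finitistic dimension is used for a related purpose, the comparison of bounded t-structures, in \cite{BCMPZ}.

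\section{Background and notation}

Subcategories are strictly full, $\Sigma$ is the shift, and $\sT^c$ is the subcategory of compact objects. For classes of objects $\mathsf U$ and $\mathsf V$, the class $\mathsf U\star\mathsf V$ consists of all $F$ that fit in a triangle $U\to F\to V\to\Sigma U$ with $U\in\mathsf U$ and $V\in\mathsf V$. We put $\mathsf U^\perp=\{F:\Hom(\mathsf U,F)=0\}$ and define ${}^\perp\mathsf U$ dually. Algebras over a scheme $X$ have $\cO_X$ acting centrally, and modules are right modules.

We use Brown representability in the following form \cite[Theorems 3.1 and 4.1]{Nee96}. On a compactly generated triangulated category, a contravariant cohomological functor to abelian groups that takes coproducts to products is representable, and a triangulated functor that preserves coproducts has a right adjoint.

\subsection*{Metrics and the closure of the compacts}

\begin{definition}[{\cite[\S\S2--3]{MR}}]
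A \emph{metric} on a triangulated category is a decreasing sequence $(\cM_n)_{n\in\mathbb Z}$ of extension-closed subcategories containing $0$, with $\Sigma^{\pm1}\cM_{n+1}\subseteq\cM_n$. It is \emph{compressed} if for each triangulated endofunctor $\Phi$ and each $n$ there is an $m$ with $\Phi(\cM_m)\subseteq\cM_n$.

Let $\sT$ be compactly generated. The \emph{closure of the compacts} for a metric $\cR$ on $\sT$ is $\overline{\sT^c}=\bigcap_n\sT^c\star\cR_n$. A metric $\cM$ on $\sT^c$ \emph{generates} the metric $\cR_n={}^\perp(\cM_n^\perp)$ on $\sT$.
\end{definition}

\begin{example}\label{metrics}
Let $G$ be a compact generator of $\sT$. Let $\cM^{\mathrm I}_n$ and $\cM^{\mathrm{II}}_n$ be the closures of $\{\Sigma^iG:i\ge n\}$ and $\{\Sigma^{-i}G:i\ge n\}$ under extensions and summands. These metrics on $\sT^c$ generate $\cR^{\mathrm I}$ and $\cR^{\mathrm{II}}$. Both are compressed. Indeed, the compact object $\Phi(G)$ is obtained by extensions and summands from the $\Sigma^iG$ with $|i|\le k$, for some $k$, and then $\Phi(\cM_{n+k})\subseteq\cM_n$.
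\end{example}

Hypotheses (I) and (II) will serve only to ensure that the closure of the compacts is triangulated, by way of the next lemma.

\begin{lemma}\label{triangulated}
Let $\cR$ be a metric on a compactly generated category $\sT$. Suppose that
\begin{equation}\label{V}
\text{for each }C\in\sT^c,\quad \Hom(C,\cR_n)=0\text{ for }n\gg0 .
\end{equation}
Then $\overline{\sT^c}$ is triangulated. If $\cR$ is generated by $\cM$, it is enough to check \eqref{V} with $\cM_n$ in place of $\cR_n$.
\end{lemma}

\begin{proof}
Stability under shifts is clear. Given $f\colon F\to F'$ in $\overline{\sT^c}$ and $n$, choose a triangle $E\to F\to D$ with $E$ compact and $D\in\cR_{n+1}$. Then choose $E'\to F'\to D'$ with $E'$ compact, $D'\in\cR_n$ and $\Hom(E,D')=0$. The map $f$ lifts to $E\to E'$, and the $3\times3$ lemma puts its cone in $\sT^c\star(D'\star\Sigma D)\subseteq\sT^c\star\cR_n$.

For the last claim, let $C^*$ represent $\Hom_{\mathbb Z}(\Hom(C,-),\mathbb Q/\mathbb Z)$. If $\Hom(C,\cM_n)=0$, then $C^*\in\cM_n^\perp$. Hence $\Hom(\cR_n,C^*)=0$, that is, $\Hom(C,\cR_n)=0$.
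\end{proof}

\subsection*{Admissible subcategories and semiorthogonal decompositions}

A \emph{semiorthogonal decomposition} $\sT=\langle\sA,\sB\rangle$ is a pair of triangulated subcategories with $\Hom(\sB,\sA)=0$ and $\sT=\sB\star\sA$. The resulting triangle
\[
bF\to F\to aF\to\Sigma bF,\qquad bF\in\sB,\ aF\in\sA,
\]
is functorial, and the \emph{projections} $a$ and $b$ are triangulated. If $b$ preserves a triangulated subcategory $\sS$, then so does $a$, and $\sS=\langle\sA\cap\sS,\sB\cap\sS\rangle$. In that case we say that the decomposition \emph{restricts} to $\sS$. The inclusion of $\sB$ has right adjoint $b$, and $\sB$ is \emph{admissible} if the inclusion also has a left adjoint.

\begin{lemma}\label{extend}
Let $\sT$ be compactly generated and $\sT^c=\langle\sA,\sB\rangle$. Then
$\sT=\langle\Coprod(\sA),\Coprod(\sB)\rangle$. The projection $b\colon\sT\to\sT$ extends the given one on $\sT^c$, preserves coproducts, and has a right adjoint $b^!$. If the inclusion $\sB\to\sT^c$ has a left adjoint $\ell$, then
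\begin{equation}\label{left}
\Hom(C,bF)\cong\Hom(\ell C,F)\qquad\text{for } C\in\sT^c,\ F\in\sT .
\end{equation}
\end{lemma}

\begin{proof}
The objects of $\sB$ are compact, so $\Hom(\sB,\Coprod(\sA))=0$, and therefore $\Hom(\Coprod(\sB),\Coprod(\sA))=0$. By the $3\times3$ lemma, $\Coprod(\sB)\star\Coprod(\sA)$ is then triangulated. It contains $\sT^c$ and is closed under coproducts, so it is $\sT$. A coproduct of decomposition triangles is a decomposition triangle. Thus $b$ preserves coproducts and has a right adjoint.

The cone of $C\to\ell C$ is compact and left orthogonal to $\sB$, hence also to $\Coprod(\sB)$. So $\Hom(C,bF)\cong\Hom(\ell C,bF)\cong\Hom(\ell C,F)$.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $\sT$ be compactly generated, let $\sT^c=\langle\sA,\sB\rangle$, and let $b$ be as in Lemma \ref{extend}. Let $\cM$ be a compressed metric on $\sT^c$, generating the metric $\cR$.
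\begin{enumerate}[label=\textup{(\arabic*)}]
\item The functor $b$ preserves $\overline{\sT^c}=\bigcap_n\sT^c\star\cR_n$.
\item If $\sB$ is admissible, then $b$ preserves $\bigcup_n\cM_n^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Given $n$, choose $m$ with $b(\cM_m)\subseteq\cM_n$. By adjunction $b^!(\cM_n^\perp)\subseteq\cM_m^\perp$, and by adjunction again $b(\cR_m)\subseteq\cR_n$. Hence $b(\sT^c\star\cR_m)\subseteq\sT^c\star\cR_n$.

(2) Given $n$, choose $m$ with $\ell(\cM_m)\subseteq\cM_n$. Then $b(\cM_n^\perp)\subseteq\cM_m^\perp$ by \eqref{left}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
Take $\cM=\cM^{\mathrm I}$ or $\cM^{\mathrm{II}}$ respectively. The two categories in the statement are $\overline{\sT^c}$ and its intersection with the triangulated subcategory $\bigcup_n\cM_n^\perp$. The objects $C$ with $\Hom(C,\cM_n)=0$ for $n\gg0$ form a thick subcategory. By hypothesis it contains $G$, and so it contains $\sT^c$. Thus $\overline{\sT^c}$ is triangulated by Lemma \ref{triangulated}. By Example \ref{metrics} and Theorem \ref{main}, the decomposition of Lemma \ref{extend} restricts as claimed.
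\end{proof}

\begin{remark}
In \cite[Theorem 3.5]{MR} the closure of the compacts is formed for any metric $\cR$ such that $\cR_n={}^\perp(\cR_n^\perp)$, condition \eqref{V} holds, and $\cM=\cR\cap\sT^c$ is compressed. We will not use this generality, but Theorem \ref{main} covers it, because the metric $\cR'\subseteq\cR$ generated by $\cM$ gives the same closure.

To see this, it suffices by Lemma \ref{triangulated} to show that each $D\in\cR_n\cap\overline{\sT^c}$ lies in $\cR'_{n-1}$. As in \cite[\S2]{MR}, choose triangles $E_k\to D\to D_k$ for $k\ge1$, with $E_k$ compact, $D_k\in\cR_{n+k}$ and $\Hom(E_k,D_{k+1})=0$. Then $E_k\in\cM_n$, and $E_k\to D$ factors through $E_{k+1}$. By \eqref{V}, the map from the homotopy colimit of the $E_k$ to $D$ is inverted by $\Hom(C,-)$ for every compact $C$, so it is an isomorphism. Hence $D\in\cR'_n\star\Sigma\cR'_n\subseteq\cR'_{n-1}$.
\end{remark}

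\section{Finiteness of amplitude}

A \emph{$\delta$-functor} between abelian categories is a family $(\Phi^i)_{i\in\mathbb Z}$ of additive functors, with natural connecting maps that turn short exact sequences into long exact ones. Theorem \ref{D} is the case $\Phi^i=H^i\circ\Phi$ of the following result.

\begin{theorem}\label{uniform}
Let $\cA$ be a coherent algebra over a noetherian scheme $X$ of dimension at most $d$. Let $(\Phi^i)$ be a $\delta$-functor from $\coh\cA$ to a Grothendieck category, such that for each $M$ we have $\Phi^i(M)=0$ for $|i|\gg0$. Then $\Phi^i=0$ for $|i|\gg0$.
\end{theorem}

\begin{proof}
For quasicoherent $M$, define $\Phi^i(M)=\varinjlim\Phi^i(M')$, where $M'$ runs over the coherent submodules. A short exact sequence in $\Qcoh\cA$ is a directed union of short exact sequences in $\coh\cA$. So we obtain a $\delta$-functor on $\Qcoh\cA$, and it takes directed unions to colimits.

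Call a class of quasicoherent modules \emph{bounded} if there is one $N$ such that $\Phi^i$ vanishes on the class for $|i|>N$. We use two immediate properties.
\begin{enumerate}[label=(\roman*)]
\item The closure of a bounded class under extensions and directed unions is bounded.
\item If the kernels and cokernels of a family of maps $M_\lambda\to M'_\lambda$ form a bounded class, then $\{M_\lambda\}$ is bounded if and only if $\{M'_\lambda\}$ is.
\end{enumerate}

\smallskip\noindent\emph{Step 1: reduction to an integral scheme.}
By noetherian induction we may assume that, for each nonzero coherent ideal $\cI\subseteq\cO_X$, the modules killed by $\cI$ form a bounded class. If $X$ is nonempty and not integral, there are nonzero ideals with $\cI\cI'=0$, and the sequence $0\to\cI M\to M\to M/\cI M\to0$ finishes the proof. So let $X$ be integral, with generic point $\eta$. By (i), the modules supported on any one proper closed subset form a bounded class.

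Fix a finite cover of $X$ by nonempty affine opens. Inside their intersection, choose a nonempty affine open $U=\Spec R$ such that $\Lambda=\cA(U)$ is a free $R$-module. The inclusion $j\colon U\to X$ is affine, so $j_*$ is exact and preserves directed unions. For a $\Lambda$-module $L$, put $\phi^i(L)=\Phi^i(j_*L)$. For an $R$-module $V$, put
\[
W(V)=\Hom_R(\Lambda,V),\qquad\text{with $\Lambda$-action }(f\lambda)(\mu)=f(\lambda\mu).
\]
Since $\Lambda$ is free of finite rank, $W$ is also exact and preserves directed unions.

The maps $M\to j_*M(U)$ have kernel and cokernel supported on $X\setminus U$, so (ii) applies to them. Taking for $M$ the two coherent modules $\cA$ and $\mathcal{H}om_{\cO_X}(\cA,\cO_X)$, we get an integer $c$ such that
\begin{equation}\label{test}
\phi^i(\Lambda)=0=\phi^i(W(R))\qquad\text{for }|i|>c .
\end{equation}

\smallskip\noindent\emph{Step 2: the modules $M$ with $M_\eta=0$ form a bounded class.}
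By (i) we need only consider coherent $M$, and then $M(U)$ is killed by a nonzero element of $R$. By (ii) it is therefore enough to show, for every nonzero $x\in R$, that $\phi^i$ vanishes on $\Lambda/x\Lambda$-modules for $|i|>c+d$.

Fix $x$. The direct images of $\Lambda/x\Lambda$-modules are supported on one proper closed subset, so only finitely many $\phi^i$ are nonzero on these modules. If there are any, let $\phi^t$ be the first and $\phi^s$ the last. Each of the two is nonzero on some finitely generated $\Lambda/x\Lambda$-module. By the long exact sequence, $\phi^t$ preserves injections of $\Lambda/x\Lambda$-modules and $\phi^s$ preserves surjections.

A finitely generated $\Lambda/x\Lambda$-module is a quotient of a finite free one, so $\phi^s(\Lambda/x\Lambda)\ne0$. The sequence $0\to\Lambda\xrightarrow{x}\Lambda\to\Lambda/x\Lambda\to0$ shows that $\phi^s(\Lambda)$ or $\phi^{s+1}(\Lambda)$ is nonzero. Hence $s\le c$.

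Next take a finitely generated $\Lambda/x\Lambda$-module $L$ with $\phi^t(L)\neq0$. It embeds in $W(L)$ by $v\mapsto(\mu\mapsto v\mu)$, so $\phi^tW(L)\ne0$. As an $R$-module, $L$ has a finite filtration with quotients $R/\fp$ for primes $\fp$ containing $x$. Thus $\phi^tW(R/\fp)\ne0$ for one such $\fp$. Since $R_\fp$ is a domain, $x$ extends to a maximal regular sequence $x=x_1,\dots,x_r$ in $\fp R_\fp$, and $r\le d$. Write $V_k=R_\fp/(x_1,\dots,x_k)$. The $R_\fp$-module $V_r$ has depth zero, so it contains the residue field of $R_\fp$, and hence contains $R/\fp$. It is also killed by $x$. Therefore
\[
\phi^tW(V_r)\ne0 .
\]
By the sequence $0\to V_{k-1}\xrightarrow{x_k}V_{k-1}\to V_k\to0$, if $\phi^iW(V_k)\ne0$, then $\phi^iW(V_{k-1})$ or $\phi^{i+1}W(V_{k-1})$ is nonzero. After $r$ steps we find $\phi^iW(R_\fp)\ne0$ for some $i\le t+d$. But $R_\fp$ is the directed union of the modules $u^{-1}R\cong R$ for $u\notin\fp$. So $\phi^iW(R)\ne0$, and \eqref{test} gives $t\ge-c-d$.

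\smallskip\noindent\emph{Step 3: the generic point.}
By Step 2, property (ii) applies to the maps $M\to j_*(M_\eta)$ for $M\in\coh\cA$. The finite-dimensional algebra $\cA_\eta$ has finitely many simple modules $S$ up to isomorphism. Each $S$ is the generic stalk of a coherent submodule of $j_*S$, so by (ii) the finitely many $j_*S$ form a bounded class. For coherent $M$ the module $M_\eta$ has finite length, so by (i) all the $j_*(M_\eta)$ form a bounded class. By (ii) once more, $\coh\cA$ is bounded.
\end{proof}

\section{Examples from algebraic geometry}

\subsection*{Perfect complexes}

In this subsection $\sT$ is $\bD_{\qc}(\cA)$ or $\bD_{\qc}(\cX)$, the derived category of complexes with quasicoherent cohomology, with $\cA$ and $\cX$ as in Theorem \ref{A}. Write $\sT^{\le n}$ for the aisles of the standard t-structure. We quote the following facts, which are also the input to \cite[\S5]{MR}.
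\begin{enumerate}[label=(\alph*)]
\item $\sT$ has a compact generator $G$, and $\sT^c$ consists of the perfect complexes.
\item The t-structure generated by $G$ is equivalent to the standard one. That is, $\sT^{\le-k}\subseteq\cR^{\mathrm I}_0\subseteq\sT^{\le k}$ for some $k$.
\item For each $F\in\bD^-_{\coh}$ and each $n$, some map from a perfect complex to $F$ has its cone in $\sT^{\le-n}$.
\end{enumerate}
For schemes see \cite[Theorem 3.2]{Nee24} and \cite[Theorem 4.1]{LN}. For algebras see \cite[\S3 and Propositions 4.1, 4.2]{DLM}. For stacks, (a) is \cite[Theorem A and Remark 4.6]{HR17} together with \cite[Theorem 7.4]{HR18}, (b) is \cite[Proposition 6.6]{DLMP}, and (c) is \cite[Theorem A]{HLLP}.

\begin{proof}[Proof of Theorem \ref{A}, rows 1, 2, 5 and 6]
By (b) we have $\sT^-_c=\bigcap_n\sT^c\star\sT^{\le-n}$. This is contained in $\bD^-_{\coh}$ by (a), and equal to it by (c). By (b) again, $\bigcup_n(\cM^{\mathrm I}_n)^\perp=\bigcup_n(\cR^{\mathrm I}_n)^\perp$ consists of the complexes with bounded below cohomology. Now apply Theorem \ref{main} to $\cM^{\mathrm I}$.
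\end{proof}

\subsection*{Bounded coherent complexes}

From here on $X$ is any noetherian scheme of finite dimension and $\cA$ is a coherent $\cO_X$-algebra. Let $\bD=\bD(\Qcoh\cA)$, and let $\sT=\bK(\Inj\cA)$ be the homotopy category of complexes of injective quasicoherent modules. As $\Qcoh\cA$ is a locally noetherian Grothendieck category, \cite[Lemma 2.1, Propositions 2.3 and 3.6]{Kra} give the following.
\begin{itemize}
\item The functor $Q\colon\sT\to\bD$ preserves coproducts and is the Verdier quotient by the acyclic complexes.
\item $\sT$ is compactly generated, and $Q$ identifies $\sT^c$ with $\bD^b(\coh\cA)\simeq\bD^b_{\coh}(\cA)$.
\item For a coherent module $M$, regarded in this way as an object of $\sT^c$, and for $J\in\sT$, we have $\Hom_\sT(M,\Sigma^iJ)=H^i\Hom_\cA(M,J)$.
\end{itemize}
The next lemma is a variant of \cite[Lemma 2.2]{Kra}.

\begin{lemma}\label{baer}
Let $J\in\sT$. Suppose there is an $N$ with $\Hom_\sT(M,\Sigma^iJ)=0$ for all $M\in\coh\cA$ and $|i|>N$. Then $J$ is isomorphic in $\sT$ to a bounded complex.
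\end{lemma}

\begin{proof}
Let $Z^i\subseteq J^i$ be the cocycles, and let $|i|>N$. Every map from a coherent module $M$ to $Z^i$ lifts to $J^{i-1}$. So $0\to Z^{i-1}\to J^{i-1}\to Z^i\to0$ is exact and $\Ext^1(M,Z^{i-1})=0$. By Baer's criterion $Z^{i-1}$ is injective, and the sequence splits. Hence $J$ is the sum of a bounded complex and a contractible one.
\end{proof}

The following theorem contains rows 3 and 4, and so completes the proof of Theorem \ref{A}.

\begin{theorem}\label{coherent}
If $\bD^b_{\coh}(\cA)=\langle\sA,\sB\rangle$, then $\bD=\langle\Coprod(\sA),\Coprod(\sB)\rangle$, where $\Coprod$ is formed in $\bD$. This decomposition restricts to $\bD_{\coh}(\cA)$, $\bD^+_{\coh}(\cA)$ and $\bD^-_{\coh}(\cA)$. If $\sB$ is admissible, it also restricts to $\bD^b_{\coh}(\Inj\cA)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{extend} to $\sT=\bK(\Inj\cA)$. For an injective module $E$ and any $F\in\sT$ we have $\Hom_\sT(F,\Sigma^{-i}E)=\Hom_\cA(H^iF,E)$. Take $E$ to be an injective cogenerator and put $J=b^!E$. Then
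\begin{equation}\label{dual}
\Hom_\cA(H^i(bF),E)\cong\Hom_\sT(F,\Sigma^{-i}J).
\end{equation}
By Theorem \ref{D}, the left side vanishes for all coherent modules $F$ once $|i|$ is large. So by Lemma \ref{baer} we may assume that $J$ is concentrated in degrees $[-e,e]$, for some $e\geq0$. Then $\Sigma^{-i}J$ is an iterated extension of injective modules placed in degrees $i-e,\dots,i+e$, and \eqref{dual} shows that for every $F\in\sT$,
\begin{equation}\label{window}
H^k(F)=0\text{ for all }k\in[i-e,i+e]\quad\Longrightarrow\quad H^i(bF)=0 .
\end{equation}

In particular $b$ preserves acyclic complexes. So $b$ and the transformation $\varepsilon\colon b\to\mathrm{id}$ descend to $\bD$, where $b$ still preserves coproducts. It therefore kills $\Coprod(\sA)\subseteq\bD$. For a map $f\colon Y\to Y'$ with $Y\in\sB$ and $Y'\in\Coprod(\sA)$, we get $f\circ\varepsilon_Y=\varepsilon_{Y'}\circ b(f)=0$. As $\varepsilon_Y$ is invertible, $f=0$. Hence $\Hom_\bD(\Coprod(\sB),\Coprod(\sA))=0$. Applying $Q$ to the decomposition triangles of $\sT$ now gives the decomposition of $\bD$, with projection $b$.

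By \eqref{window} and the truncation triangles,
\[
H^i(bF)\cong H^i\big(b\,\tau^{\ge i-e}\tau^{\le i+e}F\big)\qquad\text{for }F\in\bD .
\]
Since $b$ preserves $\bD^b_{\coh}(\cA)$, it follows that it preserves $\bD_{\coh}(\cA)$ and $\bD^\pm_{\coh}(\cA)$.

Finally, let $\sB$ be admissible, and let $F\in\sT^c$ be a bounded complex of injectives. For coherent $M$, formula \eqref{left} gives $\Hom_\sT(M,\Sigma^ibF)\cong\Hom_\sT(\ell M,\Sigma^iF)$. By Theorem \ref{D} applied to $\ell$, this vanishes for large $|i|$, uniformly in $M$. By Lemma \ref{baer}, the compact object $bF$ lies in $\bD^b_{\coh}(\Inj\cA)$.
\end{proof}

\begin{remark}
The proof of rows 3 and 4 in \cite{MR} forms $\Coprod$ in $\bK(\Inj\cA)$ rather than in $\bD$. The components are the same. Indeed, a bounded below $F\in\sT$ with coherent cohomology is the homotopy colimit of the injective resolutions of its truncations $\tau^{\le n}F$. By Theorem \ref{D}, the projections of these are uniformly bounded below. So $aF$ and $bF$ are isomorphic in $\sT$ to bounded below complexes, and each vanishes in $\sT$ if and only if it vanishes in $\bD$.
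\end{remark}

\begin{thebibliography}{BCMPZ}

\bibitem[AB]{AB} M.~Auslander and D.~A.~Buchsbaum, \emph{Homological dimension in local rings}, Trans. Amer. Math. Soc. \textbf{85} (1957).

\bibitem[BCMPZ]{BCMPZ} R.~Biswas, H.~Chen, K.~Manali Rahul, C.~J.~Parker and J.~Zheng, \emph{Bounded $t$-structures, finitistic dimensions, and singularity categories of triangulated categories}, arXiv:2401.00130.

\bibitem[Bon]{Bon} M.~V.~Bondarko, \emph{Producing ``new'' semi-orthogonal decompositions in arithmetic geometry}, arXiv:2203.07315.

\bibitem[DLM]{DLM} T.~De Deyn, P.~Lank and K.~Manali Rahul, \emph{Approximability and Rouquier dimension for noncommutative algebras over schemes}, arXiv:2408.04561.

\bibitem[DLMP]{DLMP} T.~De Deyn, P.~Lank, K.~Manali Rahul and F.~Peng, \emph{Categorical characterizations of regularity for algebraic stacks}, arXiv:2504.02813.

\bibitem[ELS]{ELS} A.~Elagin, V.~A.~Lunts and O.~M.~Schn\"urer, \emph{Smoothness of derived categories of algebras}, Mosc. Math. J. \textbf{20} (2020).

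\bibitem[HLLP]{HLLP} J.~Hall, A.~Lamarche, P.~Lank and F.~Peng, \emph{Compact approximation and descent for algebraic stacks}, arXiv:2504.21125.

\bibitem[HR17]{HR17} J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. \textbf{153} (2017).

\bibitem[HR18]{HR18} J.~Hall and D.~Rydh, \emph{Addendum: \'Etale d\'evissage, descent and pushouts of stacks}, arXiv:1712.07976.

\bibitem[Kra]{Kra} H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005).

\bibitem[Kuz08]{Kuz08} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, arXiv:math/0609240.

\bibitem[Kuz11]{Kuz11} A.~Kuznetsov, \emph{Base change for semiorthogonal decompositions}, arXiv:0711.1734.

\bibitem[KS]{KS} A.~Kuznetsov and E.~Shinder, \emph{Homologically finite-dimensional objects in triangulated categories}, Selecta Math. (N.S.) \textbf{31} (2025).

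\bibitem[LN]{LN} J.~Lipman and A.~Neeman, \emph{Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor}, Illinois J. Math. \textbf{51} (2007).

\bibitem[MR]{MR} K.~Manali Rahul, \emph{Admissible subcategories and metric techniques}, arXiv:2504.11772.

\bibitem[Nee96]{Nee96} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[Nee24]{Nee24} A.~Neeman, \emph{Bounded $t$-structures on the category of perfect complexes}, Acta Math. \textbf{233} (2024); arXiv:2202.08861.

\bibitem[SZ]{SZ} Y.~Sun and Y.~Zhang, \emph{Ladders and completion of triangulated categories}, Theory Appl. Categ. \textbf{37} (2021).

\end{thebibliography}

\end{document}
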